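\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage[margin=3.0cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}

\title{Nodal barriers and local Brunella's alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cano and Ravara-Vago proved that a special relatively isolated complex hyperbolic foliation of $(\CC^3,0)$ either has an invariant surface, or has a neighborhood of the origin in which every leaf contains a germ of analytic curve at the origin. We give a short proof, with no induction on the reduction of singularities and no computation of indices. If the leaves without such a curve accumulate at the origin, they produce a ``nodal barrier'' that cuts the exceptional fiber in two. A Cousin problem on the two pieces and Levi's extension theorem then give an invariant surface.
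\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we give a short proof of the main theorem of Cano and Ravara-Vago \cite{CR} on the local form of Brunella's alternative.

A germ $\cF$ of codimension one holomorphic foliation of $(\CC^3,0)$ has an invariant surface when it is non dicritical \cite{CC}, but not in general \cite{Jou}. The local alternative studied in \cite{CRS,CR} predicts that the lack of an invariant surface forces the following property:
\begin{quote}\em
$(\star)$ For some open neighborhood $U$ of the origin, every leaf $L$ of $\cF\vert_U$ contains a germ of analytic curve $\gamma$ at the origin, in the sense that $\gamma\setminus\{0\}\subset L$.
\end{quote}
It is conjectured in \cite{CR} that this is so for all {\em CH-foliations}, that is, when no saddle-nodes appear after a reduction of singularities $\pi$, which exists by \cite{Can}. The conjecture is proved there for the {\em special relatively isolated} CH-foliations, whose definition we recall in Section \ref{sec:special}.

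That proof, the only one we know of, starts from the remark that a leaf meeting a compact dicritical component of the exceptional divisor contains the required curve. It has two stages. First, Cano, Ravara-Vago and Soares \cite{CRS} show that all the leaves reach such a component, provided that certain unions of singular curves, the uninterrupted nodal components, do so. This condition is then verified in \cite{CR}, by means of transition formulas for the Camacho-Sad indices and a case analysis that follows nodal components and partial separatrices through every intermediate blow-up.

We use neither stage, and we look only at the first blow-up and at the final space. Assume that $\cF$ has no invariant surface and that $(\star)$ fails. Then the closure $K$ of the leaves without a curve at the origin meets the fiber $F=\pi^{-1}(0)$, but it misses the compact dicritical components. Hence $K$ has to stop somewhere on $F$. It can stop only at nodal singularities, along a compact set $\cN$ that we call the {\em nodal barrier}. By Liouville's theorem, $\cN$ is visible on the exceptional plane of the first blow-up. Along $\cN$ the foliation has local integrating factors $g$, unique up to constants, so that $dg/g$ is a well defined form. After multiplication by a function, we write it as the difference of two forms, one on each side of $\cN$. One of them extends to a neighborhood of the exceptional plane, and this yields an invariant surface.

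Several ingredients have earlier sources. The gluing of local invariant surfaces in Section \ref{sec:dicritical} is the argument of Cano and Cerveau \cite{CC}, also used in \cite{CRS,CR}. The role of nodal points as the only local obstruction to the passage of leaves comes from Mar\'{\i}n and Mattei \cite{MM} and, in higher dimension, from \cite{CRS}. Our use of closed saturated sets and real flows adapts the two-dimensional work of Camacho and Rosas \cite{CamR}. The linearization of nodal points is known \cite{CL,CM}; we include a proof. Cano, Mattei and Ravara-Vago \cite{CMR} showed in the non dicritical case that nodal components separate the divisor, and Lemma \ref{lem:signs} is a statement of that kind. The arguments with Liouville's and Levi's theorems are modeled on classical ones for foliations of the projective plane, see \cite{CLS1,CLS2,Sca}. What we add is their combination with a Cousin problem across the barrier.

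The result we prove is:

\begin{theorem}[Cano and Ravara-Vago]
\label{teo:main}
Let $\cF$ be a special relatively isolated CH-foliation of $(\CC^3,0)$. If $\cF$ has no germ of invariant analytic surface, then it satisfies $(\star)$.
\end{theorem}

We deduce it from Proposition \ref{pro:dicritical} and Theorem \ref{teo:general}. The latter allows arbitrary centers over finitely many points of the first exceptional plane, with no equireduction condition. The conjecture for general CH-foliations is not settled here. The external tools are classical theorems of Camacho-Sad, Poincar\'e, Grauert, Remmert and Levi, which we state where they are first used.

\section{Special relatively isolated CH-foliations}
\label{sec:special}

Let $\cF$ be given on a small ball $B\subset\CC^3$ centered at the origin by an integrable holomorphic $1$-form $\omega$, whose zero set $\Sing\cF$ has codimension at least two. A curve or a surface is {\em invariant} if the form defining the foliation vanishes on its tangent vectors. A set is {\em saturated} if it contains the leaf through each of its non singular points.

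Consider a sequence of blow-ups
$$
B=M_0\stackrel{\pi_1}{\longleftarrow}M_1\stackrel{\pi_2}{\longleftarrow}\cdots\stackrel{\pi_N}{\longleftarrow}M_N=M,
\qquad \pi=\pi_1\circ\cdots\circ\pi_N .
$$
Each center $Y_k\subset M_k$ is a point or a non singular curve that meets the fiber $F_k$ over the origin, has normal crossings with the exceptional divisor and consists of non simple points. Let $E\subset M$ be the exceptional divisor and put $F=\pi^{-1}(0)$. The last condition on the centers implies $\pi(E)\subset\Sing\cF$. A component of $E$ is {\em compact} if it lies in $F$, and {\em dicritical} if it is not invariant.

We call $\pi$ a {\em CH-reduction} if every $q\in F$ is a simple complex hyperbolic point adapted to $E$, see \cite{Can} and \cite[Section 2]{CRS}. This means that there are coordinates $x_1,x_2,x_3$ at $q$ and an integer $\tau\in\{1,2,3\}$ such that $\pi^*\cF$ is given by
\begin{equation}
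\label{eq:simple}
\sum_{i=1}^{\tau}a_i(x_1,\ldots,x_\tau)\frac{dx_i}{x_i}=0
\end{equation}
and the following conditions hold:
\begin{enumerate}
\item[a)] The {\em residues} $\lambda_i=a_i(0)$ satisfy $\sum m_i\lambda_i\ne0$ for every nonzero $m\in{\mathbb Z}_{\geq0}^\tau$.
\item[b)] The divisor $E$ is contained in $(x_1x_2x_3=0)$ and contains all the planes $(x_i=0)$, $i\leq\tau$, with at most one exception.
\end{enumerate}

\begin{definition}[\cite{CR}]
The foliation $\cF$ is a {\em special relatively isolated CH-foliation} if it has a CH-reduction with two properties. Each $Y_k$ meets $F_k$ in a single point $p_k$. If $Y_k$ is a curve, every later center whose image in $M_k$ contains $p_k$ is a curve that maps isomorphically onto $Y_k$.
\end{definition}

We need only one consequence of this definition. If $Y_0$ is a curve, all the centers are curves and each blow-up adds a projective line to the fiber, so {\em $F$ is a curve}. If $Y_0$ is the origin, we have:
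\begin{quote}
{\bf (I)} The map $\pi_1$ is the blow-up of the origin, and the images in $M_1$ of the later centers meet the projective plane $\PP=\pi_1^{-1}(0)$ in a finite set $A$.
\end{quote}
Under (I) we write $\pi=\pi_1\circ\rho$. Then $F=\rho^{-1}(\PP)$ is the union of the compact components of $E$, and $\rho$ is an isomorphism over a neighborhood of $\PP\setminus A$.

We end this section with three remarks valid for any CH-reduction.

\begin{remark}
\label{rk:sheets}
Call the planes $(x_i=0)$, $i\leq\tau$, the {\em sheets} at $q$. We denote by $S_q$ the sheet not contained in $E$, and put $S_q=\emptyset$ if there is none. Every irreducible invariant germ of curve at $q$ lies in a sheet. Otherwise the pull-back of (\ref{eq:simple}) to a parametrization would vanish, whereas its residue is $\sum m_i\lambda_i$ with all $m_i>0$. Hence the sheets are the only irreducible invariant germs of surface at $q$.

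The singular locus is the union of the pairwise intersections of the sheets, so it determines their number. Thus, if $q'\in F$ is close to $q$ and lies on a sheet at $q$, the sheets at $q'$ are exactly those sheets at $q$ that pass through $q'$.
\end{remark}

\begin{remark}
\label{rk:gluing}
Let $T\subset F$ be compact. A family $(C_q)_{q\in T}$ of germs of closed subsets of $M$, possibly empty, is {\em compatible} if a representative of each $C_q$ induces $C_{q'}$ at all $q'\in T$ close to $q$. A section of a sheaf over a compact set extends to a neighborhood, so such a family comes from one closed subset of a neighborhood of $T$. This subset can be taken analytic, or saturated, if the germs are. For $T=F$ the neighborhood can be taken of the form $\pi^{-1}(B')$, with $B'$ a smaller ball.
\end{remark}

\begin{remark}
\label{rk:topology}
Since $\pi(E)$ has codimension at least two, $B'\setminus\pi(E)$ is connected and simply connected. It is the complement of a divisor in the manifold $\pi^{-1}(B')$, which therefore has the same two properties. Letting $B'$ shrink, we see that $F$ is connected and that $H^1(F,{\mathbb Z}/2)=0$.
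\end{remark}

\section{Compact dicritical components}
\label{sec:dicritical}

\begin{proposition}
\label{pro:dicritical}
Let $\pi$ be a CH-reduction of $\cF$. If $F$ is a curve, or a union of invariant components of $E$, then $\cF$ has a germ of invariant surface.
\end{proposition}

\begin{proof}
By Remmert's theorem \cite{GR}, a proper holomorphic map sends closed analytic sets to closed analytic sets. In view of Remark \ref{rk:gluing}, it is enough to find a compatible family $(C_q)_{q\in F}$, not everywhere empty, in which each $C_q$ is either $S_q$ or empty.

Suppose that $F$ is a curve with a non invariant component $\Gamma$, and let $q$ be a generic point of $\Gamma$. The foliation is regular at $q$ and its sheet is transverse to $\Gamma$. The components of $E$ through $q$ contain $\Gamma$, so this sheet is $S_q$. As $S_q\cap F=\{q\}$, we may take $C_q=S_q$ and all the other germs empty.

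In the remaining cases $F$ is invariant, so near each of its points it lies in the union of the sheets. By Remark \ref{rk:sheets}, the whole family $(S_q)_{q\in F}$ is compatible. To see that it is not empty, take a plane $\Delta$ through the origin containing no branch of $\Sing\cF$. Every germ of foliation of $(\CC^2,0)$ has an invariant curve \cite{CS}, so $\Delta$ contains an irreducible germ of curve invariant by $\cF$. Its strict transform is an invariant germ at some $q\in F$, not contained in $E$. It lies in a sheet, whence $S_q\ne\emptyset$.
\end{proof}

This disposes of the case of Theorem \ref{teo:main} in which the first center is a curve. From now on we assume that {\em $\pi$ is a CH-reduction satisfying {\rm (I)} and that $\cF$ has no germ of invariant surface}. By Proposition \ref{pro:dicritical}, some component of $F$ is dicritical.

\section{Bad leaves at simple points}
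\label{sec:bad}

A leaf of $\cF\vert_B$ is {\em bad} if it contains no germ of analytic curve at the origin. We view the bad leaves in $M\setminus E$ and let $K$ be the closure of their union in $M$. A leaf of $\pi^*\cF$ not contained in $E$ meets $M\setminus E$ in a connected dense subset. Hence $K$ is the closure of a union of leaves of $\pi^*\cF$, and so it is saturated.

If $K\cap F=\emptyset$, then $U=B\setminus\pi(K)$ is a saturated open neighborhood of the origin without bad leaves, and $(\star)$ holds. So {\em we assume that $K\cap F\ne\emptyset$} and we look for a contradiction.

\begin{lemma}
\label{lem:avoid}
Near any $q\in F$ the bad leaves avoid the sheets. If $q\in K\cap F$, every component of $F$ through $q$ is invariant, and so it is a sheet.
\end{lemma}

\begin{proof}
We work in a small polydisc at $q$. A leaf that meets the connected set $S_q\setminus E$ contains it. It then contains a punctured disc centered at $q$, whose image by $\pi$ shows that the leaf is not bad. The other sheets lie in $E$.

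Suppose that a dicritical component of $F$ passes through $q$. Then $\tau<3$ and we may take this component to be $(x_3=0)$. Given $p\notin E$, consider the disc through $p$ parallel to the $x_3$-axis. Its center is in $F$ and its other points are in the leaf of $p$, outside $E$. So no bad leaf meets the polydisc, and $q\notin K$.
\end{proof}

\begin{definition}
The {\em nodal barrier} $\cN$ is the set of points of $K\cap F$ at which the germ of some sheet is not contained in $K$.
\end{definition}

Fix $q\in\cN$. Since $K$ is saturated, we have $\tau\geq2$. Order the coordinates so that $(x_1=0)\not\subset K$, and divide (\ref{eq:simple}) by $a_1$ so that $a_1=1$. For any $v_2,\ldots,v_\tau\in\CC$, the vector field
$$
X_v=\sum_{i=2}^{\tau}v_i\left(x_i\frac{\partial}{\partial x_i}-a_ix_1\frac{\partial}{\partial x_1}\right)
$$
is tangent to $\pi^*\cF$. The next two lemmas come from two choices of $v$.

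\begin{lemma}
\label{lem:nodal}
The residues $\lambda_1=1,\lambda_2,\ldots,\lambda_\tau$ at $q\in\cN$ are real, and one of them is negative.
\end{lemma}

\begin{proof}
Suppose not. Then for each $j\in\{2,\ldots,\tau\}$ there is $v$ with
$$
\re v_j=1,\qquad \re v_i=0\ \text{ for } i\ne j,\qquad \re\sum_{i\geq2}\lambda_iv_i>0 .
$$
Indeed, if all the residues are positive we take $v$ real, and if $\lambda_k\notin\RR$ we adjust the imaginary part of $v_k$. On a small closed polydisc of radius $\varepsilon$, the real flow of $X_v$ increases $|x_j|$ exponentially, decreases $|x_1|$ and preserves the modulus of the remaining coordinate.

Take points of bad leaves tending to $q$. They lie outside the sheets by Lemma \ref{lem:avoid}. Applying these flows in turn, we move each point inside its leaf until $|x_2|=\cdots=|x_\tau|=\varepsilon$, without increasing $|x_1|$. The new points accumulate at a non singular point of the sheet $(x_1=0)$. As $K$ is closed and saturated, it contains this sheet, a contradiction.
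\end{proof}

\begin{lemma}
\label{lem:linear}
The coordinates at $q\in\cN$ can be chosen so that $\pi^*\cF$ is given by the closed form
$$
\eta=\sum_{i=1}^\tau\lambda_i\frac{dx_i}{x_i}.
$$
Let $W$ be a small polydisc at $q$ and let $W^*$ be the complement of the sheets in $W$. Every leaf in $W^*$ is dense in a level set of the function
$$
h=\sum_{i=1}^\tau\lambda_i\log|x_i|:W^*\rightarrow\RR .
$$
Moreover, every closed meromorphic form defining $\pi^*\cF$ near $q$ is a constant multiple of $\eta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nodal}, the hyperplane $\sum_{i=1}^\tau\lambda_iv_i=0$ of $\RR^\tau$ meets the open positive orthant. It is not a rational hyperplane, since a negative residue is irrational by condition a). So it contains a vector whose entries $v_1,\ldots,v_\tau$ are positive and linearly independent over $\mathbb Q$. These numbers are the eigenvalues of $X_v$, seen as a vector field on $(\CC^\tau,0)$. Poincar\'e's theorem \cite{IY} states that a germ of vector field with such eigenvalues is holomorphically linearizable. Thus we may assume that $X_v=\sum_{i=1}^\tau v_ix_i\,\partial/\partial x_i$.

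The flow of $X_v$ at imaginary times preserves each leaf, and it is dense in the torus $(S^1)^\tau$ of rotations of the coordinates. So the torus preserves the foliation and the sheets. The sheets, being smooth, are then the new coordinate planes, and the foliation still has the form (\ref{eq:simple}) with the same residues. The quotients $a_i/a_1$ are invariant under the torus, hence constant. This gives $\eta$.

Since $dh=\re\eta$, the function $h$ is constant on the leaves in $W^*$. Let $p,p'\in W^*$ satisfy $h(p)=h(p')$. Starting at $p$, move $(\log|x_i|)_{i\leq\tau}$ along a segment to its value at $p'$, keeping the arguments fixed. If $\tau=2$, move also $x_3$ to its value at $p'$. This path stays in the leaf of $p$ and ends on the torus orbit of $p'$. Hence $p'$ is in the closure of that leaf.

Finally, if $\phi\eta$ is closed, the meromorphic function $\phi$ is constant along the leaves. Then it is constant on a level set of $h$, which is a real hypersurface. So $\phi$ is constant.
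\end{proof}

\section{The nodal barrier}
\label{sec:barrier}

At $q\in\cN$, let $\Pi^+$ and $\Pi^-$ be the unions of the sheets on which $\eta$ has positive and negative residue, respectively. Both are nonempty.

\begin{proposition}
\label{pro:barrier}
The set $\cN$ is compact and nonempty, and near each of its points
\begin{equation}
\label{eq:barrier}
\cN=F\cap\Pi^+\cap\Pi^-.
\end{equation}
There is a closed saturated subset $H$ of a neighborhood of $F$ such that $H\cap F=\cN$ and $H$ contains pieces of real hypersurface arbitrarily close to $F$.
\end{proposition}

\begin{proof}
At a point of $(K\cap F)\setminus\cN$ all the sheets lie in $K$, and they cover $F$ locally by Lemma \ref{lem:avoid}. By Remark \ref{rk:sheets}, the set $(K\cap F)\setminus\cN$ is open in $F$. Hence $\cN$ is compact. If it were empty, $K\cap F$ would be open, closed and nonempty in the connected set $F$. This is impossible, since $K$ misses a dicritical component of $F$.

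Take $q\in\cN$. By Lemmas \ref{lem:avoid} and \ref{lem:linear}, there is a nonempty closed set $Z\subset\RR$ such that $K\cap W^*=h^{-1}(Z)$, and $K\cap W$ is the closure of $h^{-1}(Z)$ in $W$. Put $\Gamma=\Pi^+\cap\Pi^-$. In every neighborhood of a point of $\Gamma$, the function $h$ takes all real values. At a point of $\Pi^+\setminus\Gamma$ it tends to $-\infty$, and it takes all sufficiently negative values in every neighborhood. The behavior at $\Pi^-\setminus\Gamma$ is symmetric. Therefore
$$
K\cap\Pi^+=\begin{cases}\Gamma&\text{if }\inf Z>-\infty,\\ \Pi^+&\text{otherwise,}\end{cases}
\qquad
K\cap\Pi^-=\begin{cases}\Gamma&\text{if }\sup Z<+\infty,\\ \Pi^-&\text{otherwise.}\end{cases}
$$
As $q\in\cN$, at least one of the two bounds is finite. So every point of $F\cap\Gamma$ lies in $K$ and on a sheet not contained in $K$. At the other nearby points of $K\cap F$ all the sheets lie in $K$. This proves (\ref{eq:barrier}).

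Let $H_q$ be the closure in $W$ of
$$
h^{-1}\bigl(\{\inf Z,\sup Z\}\cap\RR\bigr).
$$
It is saturated, and it consists of $\Gamma$ and one or two real hypersurfaces of $W^*$. Thus $H_q\cap F=\cN$ near $q$. Put $H_q=\emptyset$ for $q\in F\setminus\cN$. By Remark \ref{rk:gluing}, it remains to see that these germs are compatible along $\cN$.

Let $\eta',h',Z'$ be the data at a point $q'\in\cN$ close to $q$. By Lemma \ref{lem:linear} we have $\eta'=c\eta$ near $q'$, where $c\ne0$ is real because the residues are real. Hence $h'=ch+c'$ for a real constant $c'$. Since $h$ takes all real values in every neighborhood of $q'$, we get $Z'=cZ+c'$. So $H_q$ and $H_{q'}$ agree near $q'$.
\end{proof}

\begin{proposition}
\label{pro:visible}
There is a point $q\in\cN$ such that $\rho(q)\notin A$.
\end{proposition}

\begin{proof}
Suppose that $\rho(\cN)\subset A$. Choose linear coordinates $x,y,z$ on $\CC^3$ such that the line $(x=0)$ of $\PP$ misses $A$. The functions $y/x$ and $z/x$ are then holomorphic near the compact set $H\cap F=\cN$. So, in a small ball, $\pi(H)$ is a closed saturated set contained in a cone $|y|+|z|\leq R|x|$. It follows that the slices $\pi(H)\cap(x=t)$ are compact for small $t$.

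Write $\omega=a\,dx+b\,dy+c\,dz$. The vector field $c\,\partial/\partial y-b\,\partial/\partial z$ is tangent to $\cF$ and to the planes $(x=t)$, and it vanishes on $\Sing\cF$. It therefore preserves these compact slices, and its orbits in them are defined for all complex times. By Liouville's theorem the orbits are constant. Thus $b$ and $c$ vanish on $\pi(H)$ near the origin, hence on a piece of real hypersurface, hence identically. Then $(x=0)$ is an invariant surface, contrary to our assumption.
\end{proof}

Next we show that the barrier has two sides.

\begin{lemma}
\label{lem:signs}
We can give a sign to each irreducible component of $F$, and choose between $\eta$ and $-\eta$ at each point of $\cN$, in such a way that:
\begin{enumerate}
\item Two components of $F$ that meet at a point outside $\cN$ have the same sign.
\item At a point of $\cN$, each component of $F$ has the sign of the residue of $\eta$ along it.
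\item The strict transform $E_1$ of $\PP$ is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
At each $q\in F$ we allow two opposite ways of giving signs to the components of $F$ through $q$. If $q\notin\cN$, they are the two constant ones. If $q\in\cN$, they are given by the residues of $\eta$ and of $-\eta$. By (\ref{eq:barrier}) and the last statement of Lemma \ref{lem:linear}, the two choices at $q$ induce the two choices at every nearby point of $F$. Hence they form a double covering of $F$, which is trivial by Remark \ref{rk:topology}. A section gives a constant sign to each component. We take the one for which $E_1$ is negative.
\end{proof}

\section{Construction of an invariant surface}
\label{sec:surface}

By Sections \ref{sec:special} and \ref{sec:dicritical}, Theorem \ref{teo:main} follows from the next statement.

\begin{theorem}
\label{teo:general}
Let $\cF$ have a CH-reduction satisfying {\rm (I)}. Then $\cF$ has a germ of invariant analytic surface or it satisfies $(\star)$.
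\end{theorem}

\begin{proof}
Assume that both conclusions fail, so that Sections \ref{sec:bad} and \ref{sec:barrier} apply. Let $F^+$ be the union of $\cN$ and the positive components of $F$, and define $F^-$ likewise. These sets are compact, and
$$
F^+\cup F^-=F,\qquad F^+\cap F^-=\cN,\qquad E_1\subset F^- .
$$
For $q\in\cN$, give $S_q$, if it is nonempty, the sign of its residue. By Lemma \ref{lem:signs}, the forms $\eta$ at nearby points of $\cN$ differ by a positive factor, so this sign is locally constant. Near $q$ we have $F^-\subset\Pi^-$. Hence, by (\ref{eq:barrier}), a positive $S_q$ meets $F^-$ only along $\cN$. The positive sheets $S_q$, completed with empty germs, thus form a compatible family on $F^-$. They define a surface $S^+$ near $F^-$, with $S^+\cap F^-\subset\cN$. In the same way the negative ones define a surface $S^-$ near $F^+$.

{\em First step: a form along the barrier.} At $q\in\cN$ write $\pi^*\omega=g\eta$. Then $g=x_1\cdots x_\tau u$, where $u$ is holomorphic and has no zeros outside $E$. By Lemma \ref{lem:linear}, the function $g$ is unique up to a constant factor. Hence
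$$
\theta=dg/g
$$
is a well defined meromorphic form along $\cN$. Its poles are simple and lie in $E\cup S^+\cup S^-$, and it does have a pole along each nonempty $S_q$.

{\em Second step: a Cousin problem.} For a surface $D$, let $\Omega^1(D)$ be the sheaf of meromorphic $1$-forms on $M$ with at most simple poles along $D$ and no other poles. For a compact set $T\subset F$, let $\Omega^1(D)_T$ be the sheaf on $F$ with the same stalks at the points of $T$ and zero stalks elsewhere. The sequence
$$
0\rightarrow\Omega^1(E)_F\rightarrow
\Omega^1(E\cup S^+)_{F^-}\oplus\Omega^1(E\cup S^-)_{F^+}
\rightarrow\Omega^1(E\cup S^+\cup S^-)_{\cN}\rightarrow0,
$$
given by the diagonal and the difference, is exact. At a point outside $\cN$, one middle summand equals the left term and the remaining stalks vanish. At a point of $\cN$, at most one of $S^+,S^-$ is present, so one middle summand equals the left term and the other equals the right term.

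The obstruction to lifting $\theta$ to a global section of the middle term lies in $H^1(F,\Omega^1(E)_F)$. As $\pi$ is proper, this ${\mathcal O}_{\CC^3,0}$-module is the stalk at the origin of $\cG=R^1\pi_*\Omega^1(E)$. By Grauert's theorem \cite{GR}, the higher direct images of a coherent sheaf under a proper holomorphic map are coherent. Since $\cG$ vanishes outside $\pi(E)$, its stalk is annihilated by a nonzero germ $f\in{\mathcal O}_{\CC^3,0}$. Consequently
\begin{equation}
\label{eq:cousin}
(f\circ\pi)\,\theta=\alpha^--\alpha^+\quad\text{along }\cN,
\end{equation}
where $\alpha^-$ is a meromorphic form near $F^-$, and $\alpha^+$ is a meromorphic form near $F^+$ with poles only in $E\cup S^-$.

{\em Third step: extension.} Since $E_1\subset F^-$, condition (I) allows us to see $\alpha^-$ as a meromorphic form on a neighborhood of $\PP\setminus A$ in $M_1$. At a point of $A$ take coordinates $(t,w)\in\CC\times\CC^2$ with $\PP=(t=0)$, and let $\|w\|$ be the maximum norm. For $0<\delta\ll r\ll1$, the coefficients of $\alpha^-$ are meromorphic on
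$$
\{|t|<\delta,\ r<\|w\|<2r\}.
$$
By Levi's extension theorem \cite{Siu}, every meromorphic function on this Hartogs figure extends meromorphically to the polydisc $\{|t|<\delta,\ \|w\|<2r\}$. By the identity principle, the extension agrees with $\alpha^-$ near the connected set $\{t=0,\ 0<\|w\|<2r\}$. Hence $\alpha^-$ extends to a meromorphic form $\alpha$ on $\pi_1^{-1}(B')$, for a small ball $B'$ on which $f$ is defined. Let $\Sigma$ be the union of the polar set of $\alpha$ and the zero set of $f\circ\pi_1$. It is a closed analytic surface in $\pi_1^{-1}(B')$.

Now take the point $q\in\cN$ given by Proposition \ref{pro:visible}. Near $q$ the map $\rho$ is an isomorphism and $E=E_1$. So the sheets at $q$ are $E_1$ and $S_q$. Their signs are opposite by Lemma \ref{lem:nodal}, so $S_q$ is positive. Therefore $\alpha^+$ has no pole along $S_q$, while $\theta$ has one. By (\ref{eq:cousin}), either $f\circ\pi$ vanishes on $S_q$ or $\alpha^-$ has a pole along $S_q$. In both cases $\rho(S_q)\subset\Sigma$.

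The irreducible component of $\Sigma$ that contains $\rho(S_q)$ is invariant, since it has an invariant open subset. It meets $\PP$ and it is different from $\PP$. By Remmert's theorem, its image under $\pi_1$ is an invariant analytic surface through the origin. This contradiction proves Theorem \ref{teo:general}, and with it Theorem \ref{teo:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLS1} C. Camacho, A. Lins Neto, P. Sad, {\em Minimal sets of foliations on complex projective spaces}, Publ. Math. IH\'ES 68 (1988), 187--203.

\bibitem{CLS2} C. Camacho, A. Lins Neto, P. Sad, {\em Foliations with algebraic limit sets}, Ann. of Math. 136 (1992), 429--446.

\bibitem{CamR} C. Camacho, R. Rosas, {\em Invariant sets near singularities of holomorphic foliations}, arXiv:1312.0927.

\bibitem{CS} C. Camacho, P. Sad, {\em Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982), 579--595.

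\bibitem{Can} F. Cano, {\em Reduction of the singularities of codimension one singular foliations in dimension three}, Ann. of Math. 160 (2004), 907--1011.

\bibitem{CC} F. Cano, D. Cerveau, {\em Desingularization of non-dicritical holomorphic foliations and existence of separatrices}, Acta Math. 169 (1992), 1--103.

\bibitem{CMR} F. Cano, J.-F. Mattei, M. Ravara-Vago, {\em Invariant hypersurfaces and nodal components for codimension one singular foliations}, arXiv:1908.08324.

\bibitem{CR} F. Cano, M. Ravara-Vago, {\em Partial separatrices and local Brunella's alternative}, arXiv:1411.7349.

\bibitem{CRS} F. Cano, M. Ravara-Vago, M. Soares, {\em Local Brunella's alternative I. RICH foliations}, arXiv:1309.6421.

\bibitem{CL} D. Cerveau, A. Lins Neto, {\em Formes tangentes \`a des actions commutatives}, Ann. Fac. Sci. Toulouse Math. 6 (1984), 51--85.

\bibitem{CM} D. Cerveau, J.-F. Mattei, {\em Formes int\'egrables holomorphes singuli\`eres}, Ast\'erisque 97, 1982.

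\bibitem{GR} H. Grauert, R. Remmert, {\em Coherent Analytic Sheaves}, Springer, 1984.

\bibitem{IY} Yu. Ilyashenko, S. Yakovenko, {\em Lectures on Analytic Differential Equations}, Amer. Math. Soc., 2008.

\bibitem{Jou} J.-P. Jouanolou, {\em \'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{MM} D. Mar\'{\i}n, J.-F. Mattei, {\em Monodromy and topological classification of germs of holomorphic foliations}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 405--445.

\bibitem{Sca} B. Sc\'ardua, {\em Transversely affine and transversely projective holomorphic foliations}, Ann. Sci. \'Ec. Norm. Sup\'er. 30 (1997), 169--204.

\bibitem{Siu} Y.-T. Siu, {\em Techniques of Extension of Analytic Objects}, Marcel Dekker, 1974.

\end{thebibliography}

\end{document}
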